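\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\s}{\mathbf{s}}
\newcommand{\simp}{\Delta^{\circ}}
\newcommand{\Ho}{\mathrm{Ho}\,}
\newcommand{\Tot}{\mathrm{Tot}\,}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\sh}[1]{\langle #1\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lema}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{obs}[thm]{Remark}
\newenvironment{num}{\medskip\refstepcounter{thm}\noindent{\bf(\thethm)}}{\par\medskip}

\title{\textsc{The triangulated categories that come from\\ simplicial descent categories}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
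\maketitle

\section*{Introduction}

Since Verdier isolated the notion of triangulated category, several devices have been found for producing such categories. They include Frobenius categories, differential graded categories, model categories and cofibration categories. Two questions can be asked of each device: whether the homotopy categories it gives are triangulated, and which triangulated categories are obtained.

\emph{Simplicial descent categories} were introduced by Rodr\'iguez Gonz\'alez \cite{R1}, after the cubical ones of Guill\'en and Navarro Aznar \cite{GN}. Such a structure consists of a category $\D$ with finite coproducts and a final object, a class $\E$ of equivalences, and a simple functor $\s:\simp\D\to\D$. The main theorem of \cite{R1} (4.1.17 and 4.1.18) settles the first question. If $\D$ is additive then $\Ho\D=\D[\E^{-1}]$ is suspended. It is triangulated if moreover $\D$ is \emph{stable}, that is, if the shift is an equivalence of $\Ho\D$.

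Here we settle the second question. Although the axioms mention only finite coproducts, the answer is governed by countable ones.

\subsection*{Background}

Additivity was removed from the above theorem in \cite{R2,R3}. In \cite{R3} it is also shown, using Voevodsky's $\Delta$-closed classes \cite{V}, that $\D$ is homotopically equivalent to a Brown category of cofibrant objects. So the $\infty$-categorical localization $L\D$ has finite colimits. Nothing more can be deduced from the Brown structure alone, since every finitely cocomplete $\infty$-category comes from a cofibration category \cite{Sz}. Homotopy colimits of all shapes are constructed in \cite{R4}, but under the assumption that $\D$ and $\E$ are closed under all coproducts.

It is well known that a stable $\infty$-category with geometric realizations has countable coproducts (cf.\ \cite[1.2.4.1]{HA}). One expects $\s$ to be the geometric realization of $L\D$, and by \cite{R3} it is indeed left adjoint to the constant functor on the homotopy category of \emph{strict} simplicial objects. But this expectation is false in general, as we show in d) below. The difficulty is that countably many fractions $A_n[n]\to Y_n\leftarrow Y$ need not have a common denominator.

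\subsection*{Main results}

A triangulated category is \emph{topological} if it is the homotopy category of a stable $\infty$-category, or equivalently of a stable cofibration category \cite{Sch,Sz}. It is \emph{algebraic} if it is $H^0$ of a pretriangulated dg category \cite{K}.

\medskip
\textbf{a)} (Theorem \ref{main}.) \emph{A triangulated category is equivalent to $\Ho\D$ for a stable simplicial descent category $\D$ if and only if it is topological and has countable coproducts. One can take $\D$ additive if and only if it is algebraic and has countable coproducts.} The $\infty$-categories $L\D$ with $\D$ stable are exactly the stable ones with countable colimits. Functors between stable descent categories preserve countable coproducts.

\medskip
\textbf{b)} (Theorem \ref{criterion}.) Suppose only that the shift is fully faithful. \emph{All the coproducts $\coprod_n A_n[n]$ exist in $L\D$ if and only if every sequence of morphisms $A_n[n]\to Y$, $n\ge1$, factors through a single morphism $Z[1]\to Y$.} These coproducts are then given by an explicit formula in terms of $\s$.

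\medskip
\textbf{c)} (Theorem \ref{realization}.) \emph{Let $\D$ be additive. If the coproducts $\coprod_nA_n[n]$ exist in $L\D$, in particular if $\D$ is stable, then $\s X$ is the colimit in $L\D$ of every simplicial object $X$.} The converse also holds.

\medskip
\textbf{d)} (Theorem \ref{example}.) \emph{There is an additive simplicial descent category with fully faithful shift in which some sequence $A_n[n]$ has no coproduct in $\Ho\D$, and some simplicial object has no colimit in $L\D$.} So the conditions in b) and c) are not automatic.

\medskip
Dual statements hold for cosimplicial descent categories and countable products.

\subsection*{Contents}

\textsc{Section 1} collects what we use from earlier work. \textsc{Section 2} introduces ladders, which replace the missing common denominators. Results b), c) and a) are proved in \textsc{Sections} 3, 4 and 5 respectively. \textsc{Section 6} contains the example d).

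\subsection*{Further research/Open problems}

\textbf{I.} Results a) and b) do not need additivity, but our proof of c) does. We do not know whether $\s X$ is the colimit of every $X$ when $\D$ is stable and not additive.

\noindent\textbf{II.} In view of d), the $\infty$-categories $L\D$ with $\D$ unstable are not described by the existence of geometric realizations. We have no intrinsic description of them.

\section{Preliminaries}

We work in a universe large enough for the categories at hand, and do not ask localizations to be locally small.

\begin{num}
A \emph{simplicial descent category} is understood as in \cite[2.1.6]{R1}. Thus $\D$ has finite coproducts, an initial object $0$ and a final object $1$. The class $\E$ is saturated and closed under finite coproducts. The functor $\s$ satisfies the following conditions.
\begin{itemize}\itemsep0pt
\item It preserves finite coproducts up to equivalence, and sends degreewise equivalences to equivalences.
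\item There are compatible natural equivalences $\mu$, from the simple of the diagonal of a bisimplicial object to its iterated simple, and $\lambda:\s cA\to A$. Here $cA$ is the constant simplicial object.
\item (Acyclicity.) $\s f\in\E$ if and only if $\s(Cf)\to1$ is in $\E$, where $Cf$ is the simplicial cone of $f$.
\item (Symmetry.) The class $\s^{-1}\E$ is invariant under reversing the order of faces and degeneracies.
\end{itemize}
It is \emph{additive} if $\D$ and $\s$ are additive. The cone of a morphism $f$ of $\D$ is $\s C(cf)$, and the shift $A[1]$ is the cone of $A\to1$.
\end{num}

\begin{num}\label{known}
By \cite[2.4.1]{R1}, these axioms imply the weaker ones of \cite{R3}. We use the following results of \cite[\S\S1, 4, 5]{R3}, the second of which rests on \cite[\S2.1]{V}. Put $\mc S=\s^{-1}\E$.
\begin{itemize}\itemsep0pt
\item[i)] The class $\mc S$ is saturated, is closed under finite coproducts and contains the simplicial homotopy equivalences. It has the \emph{diagonal property}: if all rows, or all columns, of a bisimplicial morphism are in $\mc S$, then so is its diagonal.
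\item[ii)] $(\simp\D,\mc S)$ is a category of cofibrant objects. The cofibrations are the termwise coprojections, that is, the morphisms which in each degree are isomorphic to some $A\to A\sqcup B$.
\item[iii)] The functors $\s$ and $c$ form a homotopical equivalence between $(\simp\D,\mc S)$ and $(\D,\E)$. This means that they are mutually inverse up to zigzags of natural equivalences.
\item[iv)] Descent structures in the sense of \cite{R3} can be transported along homotopical equivalences between relative categories closed under finite coproducts.
\end{itemize}
The $\infty$-categorical localization of a category of cofibrant objects has finite colimits. The localization functor preserves the initial object and pushouts along cofibrations \cite[7.5.6]{Ci}.
\end{num}

\begin{num}\label{pointed}
\textbf{The pointed model.} \emph{Until the end of Section 4 we assume that $\D$ is additive, or that its shift is fully faithful on $\Ho\D$.}

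Then $0\to1$ is an equivalence. This is clear in the additive case. In the other case, the morphism $1[1]\to1\to0[1]$ of $\Ho\D$ comes from a morphism $1\to0$, and $0$ and $1$ remain initial and final in $\Ho\D$.

Let $\mc C$ be the full subcategory of $1/\D$ on the objects $A_+=A\sqcup1$. It has a zero object $*$ and finite coproducts $A_+\vee B_+=(A\sqcup B)_+$. Let $U:\mc C\to\D$ be the forgetful functor. Each $A\to A_+$ is an equivalence. It follows that $U^{-1}\E$ is closed under finite coproducts, and that $U$ and $(-)_+$ form a homotopical equivalence. Hence (\ref{known}) applies to
\[\M=\simp\mc C,\qquad \mc S=\{f\mid \s Uf\in\E\},\]
and $\s U$ induces an equivalence $L\M\simeq L\D$. If $\D$ is additive, $\mc C$ is just $\D$. We write $[X,Y]$ for the morphisms of $\Ho\M$, and call $X$ \emph{acyclic} if $X\to*$ is in $\mc S$.

For a degreewise finite pointed simplicial set $K$ and $X\in\M$, put $(K\wedge X)_p=\bigvee_{K_p\setminus *}X_p$. Let
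\[S^n=\Delta[n]/\partial\Delta[n],\qquad D^{n+1}=\Delta[n+1]/\Lambda^0[n+1],\]
where $S^0=\Delta[0]_+$. The zeroth face gives an inclusion $S^n\to D^{n+1}$ with quotient $S^{n+1}$. Put $CX=D^1\wedge X$ and $\Sigma X=S^1\wedge X$. For $f$ in $\D$, the simplicial cone $C(cf)$ is $U$ of the mapping cone of $cf_+$. So the shift and the triangles of $\Ho\D$ correspond to $\Sigma$ and the cofibre sequences of $\Ho\M$.

By the acyclicity axiom, \emph{a cofibration with acyclic quotient is an equivalence}. If $Z\to R$ is a cofibration with $R$ acyclic, then the connecting morphism $\delta:R/Z\to\Sigma Z$ is an isomorphism of $\Ho\M$, natural in $Z\to R$.

Finally, $\Ho\M$ is additive. For additive $\D$ this is proved in \cite[\S3.3]{R1}. If $\Sigma$ is fully faithful, then $\Ho\M$ is a full subcategory of its Spanier--Whitehead category. The latter is triangulated, and the cofibre sequences are distinguished in it \cite[\S C.1.1]{SAG}. In both cases the mapping spaces of $L\M$ are therefore $H$-groups, with $\pi_i\Map(X,Y)=[\Sigma^iX,Y]$.
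\end{num}

The next lemma is a standard form of the homotopy extension property.

\begin{lema}\label{hep}
Let $i:A\to B$ be a cofibration and $f:A\to Y$ a morphism of $\M$. Let $g\in[B,Y]$ satisfy $gi=f$ in $\Ho\M$. Then there are a trivial cofibration $w:Y\to Y'$ and a morphism $g':B\to Y'$ of $\M$ such that $g'i=wf$ in $\M$ and $g'=wg$ in $\Ho\M$.
\end{lema}

\begin{proof}
We use Brown's calculus of fractions (\cite[Theorem 1]{B}, \cite[Appendix A]{Sch}). After composing with a trivial cofibration, we may assume that $g$ is a morphism of $\M$, and that there is a homotopy $H:I\to Y$ from $gi$ to $f$, with $I$ a cylinder of $A$. Glue $Q=B\sqcup_AI$ along the end where $H$ equals $gi$, and $Q\sqcup_AB$ along the other end. Factor the projection $Q\sqcup_AB\to B$ as a cofibration into an object $J$ followed by an equivalence. Then $Q\to J$ is a trivial cofibration. Take for $w$ its pushout along $(g,H):Q\to Y$, and for $g'$ the restriction of $J\to Y'$ to the second copy of $B$.
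\end{proof}

\section{Total object of a complex and ladders}

\begin{defi}[Total object]
A \emph{complex} in a pointed category is a sequence $\cdots\to R_1\to R_0$ of morphisms $d$ with $dd=*$. It is a strict simplicial object, with $d_0=d$ and $d_i=*$ for $i>0$. Let $\Gamma R$ be its Dold--Puppe transform \cite[\S1.1]{R1}, so that
\[(\Gamma R)_p=\bigvee_{[p]\twoheadrightarrow[n]}R_n .\]
If $R$ is a complex in $\M$, then $\Gamma R$ is a bisimplicial object of $\mc C$. We call its diagonal $\Tot R$.

Write $A\sh n$ for the object $A$ placed in degree $n$. Then $\Tot A\sh n=S^n\wedge A$. A sequence $A=(A_n)_{n\ge0}$ of objects of $\M$ is a complex with trivial differential, and we put
\[\Phi(A)=\Tot A=\bigvee_{n\ge0}S^n\wedge A_n .\]
This wedge exists because it is finite in each simplicial degree. We write $\iota_n$ for the inclusion of its $n$-th summand. Note that $\Sigma\Phi(A)\cong\Phi(\Sigma A)$, compatibly with the summands.
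\end{defi}

A \emph{disk} is a complex consisting of an identity morphism between two consecutive degrees.

\begin{lema}\label{tot}\mbox{}
\begin{itemize}\itemsep0pt
\item[i)] $\mathrm{Tot}$ sends degreewise equivalences to equivalences.
\item[ii)] Let $R'\to R$ be a degreewise cofibration. Assume that for each simplicial degree $q$ the complex $n\mapsto (R_n/R'_n)_q$ of $\mc C$ is a wedge of disks, one in each pair of consecutive degrees. Then $\Tot R'\to\Tot R$ is an equivalence.
\item[iii)] If $a_n:A_n\to Z_n$ are morphisms of $\M$ which vanish in $\Ho\M$, then $\Phi(a)$ vanishes in $\Ho\M$.
\end{itemize}
\end{lema}

\begin{proof}
i) Each $(\Gamma R)_p$ is a finite wedge of objects $R_n$, so the diagonal property applies.

ii) The morphism is a cofibration with quotient $\Tot(R/R')$, and we must see that this is acyclic. For fixed $q$, the functor $\Gamma$ takes the given wedge of disks to an object $\bigvee_nD^{n+1}\wedge cB_n$ with $B_n\in\mc C$. The contraction of $\Delta[n+1]$ to the vertex $0$ preserves $\Lambda^0[n+1]$. So it gives a pointed simplicial contraction of $D^{n+1}$, and the wedge of these contracts $\bigvee_nD^{n+1}\wedge cB_n$. Now apply the diagonal property in the other direction.

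iii) By Lemma \ref{hep} there are trivial cofibrations $w_n$ such that $w_na_n$ extends to $CA_n$. By i), $\Phi(w)$ is an equivalence and $\Phi(CA)$ is acyclic.
\end{proof}

\begin{defi}[Ladders]
A \emph{ladder} consists of the following data in $\M$, for $n\ge0$:
\begin{itemize}\itemsep0pt
\item objects $Z_n$;
\item cofibrations $Z_{n+1}\to R_{n+1}$ with $R_{n+1}$ acyclic, whose quotients we call $B_n$;
\item morphisms $j_n:B_n\to Z_n$.
\end{itemize}
Morphisms of ladders commute strictly with these data. Put $R_0=Z_0$. The composites
\[R_{n+1}\longrightarrow B_n\stackrel{j_n}{\longrightarrow}Z_n\longrightarrow R_n\]
make $R$ a complex, and the inclusions $Z_n\to R_n$ form a morphism of complexes $Z\to R$. By Lemma \ref{tot} i), $Z_0\to\Tot R$ is an equivalence. We obtain a morphism of $\Ho\M$, natural in the ladder,
\[\varepsilon:\Phi(Z)\longrightarrow\Tot R\stackrel{\sim}{\longleftarrow}Z_0 ,\]
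and we put $\varepsilon_n=\varepsilon\iota_n$.
\end{defi}

The use of a ladder is that a morphism $S^n\wedge A_n\to Z_0$ may be represented by modifying $Z_n$ instead of $Z_0$. In this way countably many morphisms can be treated while each object is modified only finitely often.

\begin{lema}\label{eta}
For a cofibration $Z\to R$ with $R$ acyclic there are isomorphisms $\eta_n:S^{n+1}\wedge Z\to S^n\wedge(R/Z)$ of $\Ho\M$, natural in $Z\to R$, such that in every ladder
\[\varepsilon_{n+1}=\varepsilon_n\circ(S^n\wedge j_n)\circ\eta_n .\]
\end{lema}

\begin{proof}
Let $P$ be the complex $R\to R/Z$, in degrees $n+1$ and $n$. Consider
\[Z\sh{n+1}\longrightarrow P\longleftarrow (R/Z)\sh n .\]
The first morphism is a degreewise cofibration whose quotient is a disk. The second is a degreewise equivalence. By Lemma \ref{tot} both induce equivalences of total objects, and this defines $\eta_n$.

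In a ladder, take $Z=Z_{n+1}$ and $R=R_{n+1}$. The identity of $R_{n+1}$ and the composite $B_n\to Z_n\to R_n$ form a morphism from $P$ to the complex of the ladder. Its restrictions to $Z_{n+1}\sh{n+1}$ and $B_n\sh n$ induce $\varepsilon_{n+1}$ and $\varepsilon_n\circ(S^n\wedge j_n)$.
\end{proof}

Applying the lemma to $Z\to CZ$ we obtain natural isomorphisms $\theta_n:S^n\wedge Z\to\Sigma^nZ$ on $\Ho\M$. They are defined by $\theta_0=\mathrm{Id}$ and $\theta_{n+1}(Z)=\theta_n(\Sigma Z)\circ\eta_n$.

\section{Coproducts in the homotopy category}

For a sequence $A=(A_n)$ of objects of $\D$, let $X(A)=U\Phi(cA_+)\in\simp\D$. Explicitly,
\[X(A)_p=1\sqcup\coprod_{\sigma:[p]\twoheadrightarrow[n]}A_n .\]
An operator $\alpha$ of $\Delta$ maps the summand $\sigma$ identically to the summand $\sigma\alpha$ if $\sigma\alpha$ is surjective, and to $1$ otherwise. The inclusions $\iota_n$ give morphisms $A_n[n]\to\s X(A)$ of $\Ho\D$.

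\begin{thm}\label{criterion}
Let $\D$ be a simplicial descent category which is additive or has fully faithful shift. The following conditions are equivalent.
\begin{itemize}\itemsep0pt
\item[{\rm(C)}] For every sequence $A$, the morphisms $A_n[n]\to\s X(A)$ form a coproduct in $\Ho\D$.
\item[{\rm(C$'$)}] For every sequence $A$, the objects $A_n[n]$ have a coproduct in $L\D$.
\end{itemize}
If the shift is fully faithful, they are also equivalent to
\begin{itemize}
\item[{\rm(F)}] For every sequence of morphisms $A_n[n]\to Y$ of $\Ho\D$, $n\ge1$, there is a morphism $Z[1]\to Y$ through which all of them factor.
\end{itemize}
\end{thm}

Each object of $\M$ is joined to a constant one by a cospan of equivalences, and $\Phi$ preserves equivalences. So (C) says that
\begin{equation}\label{res}
[\Phi(A),Y]\longrightarrow\prod_{n\ge0}[S^n\wedge A_n,Y]
\end{equation}
is bijective for all $Y$ and all sequences $A$ in $\M$. We treat surjectivity and injectivity separately, under the following two hypotheses on $\Ho\M$. Both are evident when $\Sigma$ is an equivalence.
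\begin{itemize}
\item[(H1)] Given $b_n:\Sigma^nA_n\to Y$ for $n\ge1$, there are $\tau:\Sigma Y'\to Y$ and $b'_n:\Sigma^{n-1}A_n\to Y'$ such that $b_n=\tau\circ\Sigma b'_n$.
\item[(H2)] Given $g:\Sigma\Phi(A)\to Y$ with $g\circ\Sigma\iota_n=0$ for all $n$, there are $\tau:\Sigma Y'\to Y$ and $f:\Phi(A)\to Y'$ such that $g=\tau\circ\Sigma f$ and $f\iota_n=0$ for all $n$.
\end{itemize}

\begin{prop}\label{surj}
If {\rm(H1)} holds then \eqref{res} is surjective.
\end{prop}

\begin{proof}
Write the given morphisms as $b_n\theta_n$, with $b_n:\Sigma^nA_n\to Y$. Put $Y_0=Y$ and $a_0=b_0$. Iterating (H1), we find morphisms $\tau_n:\Sigma Y_{n+1}\to Y_n$ and $a_n:A_n\to Y_n$ of $\Ho\M$ such that
\[b_n=\tau_0\circ\Sigma\tau_1\circ\cdots\circ\Sigma^{n-1}\tau_{n-1}\circ\Sigma^na_n .\]
For each $n$, apply Lemma \ref{hep} twice with $A=*$. This gives a trivial cofibration $w_n:Y_n\to Z_n$ such that $w_n\tau_n$ and $w_na_n$ are represented by morphisms $j_n$ and $a'_n$ of $\M$. For $n\geq1$ put $R_n=CY_n\sqcup_{Y_n}Z_n$. This object is acyclic and $R_n/Z_n=\Sigma Y_n$, so we have a ladder.

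By Lemma \ref{eta}, the naturality of $\eta$ and $\theta$, and induction on $n$,
\[\varepsilon_n\circ(S^n\wedge w_n)=\tau_0\circ\Sigma\tau_1\circ\cdots\circ\Sigma^{n-1}\tau_{n-1}\circ\theta_n ,\]
where $Y$ is identified with $Z_0$ through $w_0$. Hence the restriction of $\varepsilon\circ\Phi(a'):\Phi(A)\to Y$ to the $n$-th summand is $b_n\theta_n$.
\end{proof}

\begin{prop}\label{inj}
If {\rm(H2)} holds then \eqref{res} is injective.
\end{prop}

\begin{proof}
Since $\Ho\M$ is additive, we must show that a morphism $f_0:\Phi(A)\to Y_0$ which vanishes on every summand is zero.

\smallskip\noindent\emph{Step 1: the ladder of tails of $A$.} For $k\ge0$ put
\[Z_k=\bigvee_{n\ge0}S^n\wedge A_{k+n},\qquad R_{k+1}=\bigvee_{n\ge0}D^{n+1}\wedge A_{k+1+n},\qquad B_k=\bigvee_{n\ge0}S^{n+1}\wedge A_{k+1+n}.\]
The object $R_{k+1}$ is simplicially contractible, and $R_{k+1}/Z_{k+1}=B_k$. We have $Z_k=A_k\vee B_k$; let $u_k:A_k\to Z_k$ and $j_k:B_k\to Z_k$ be the inclusions. This is a ladder with $Z_0=\Phi(A)$.

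The $u_k$ give a degreewise cofibration of complexes $A\to R$. In simplicial degree $q$ we have
\[(R_k/A_k)_q=(B_k)_q\vee(B_{k-1})_q ,\]
with $B_{-1}=*$. The differential is trivial on the first summand and is the identity on the second. So Lemma \ref{tot} ii) applies, and \emph{$\varepsilon\circ\Phi(u):\Phi(A)\to Z_0$ is an isomorphism}.

\smallskip\noindent\emph{Step 2: desuspending $f_0$.} Suppose that $f_k:Z_k\to Y_k$ vanishes on every summand. Consider the isomorphism $\delta:B_k\to\Sigma Z_{k+1}$. By naturality, $\delta^{-1}\circ\Sigma\iota_n$ factors through the $n$-th summand of $B_k$. Hence (H2) applies to $f_kj_k\delta^{-1}$. By induction we get morphisms $f_k:Z_k\to Y_k$ vanishing on every summand, and morphisms $\tau_k:\Sigma Y_{k+1}\to Y_k$, such that
\begin{equation}\label{des}
f_k\,j_k=\tau_k\circ\Sigma f_{k+1}\circ\delta .
\end{equation}
Replacing each $Y_k$ by an equivalent object, we may assume that all the $f_k$ are morphisms of $\M$.

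\smallskip\noindent\emph{Step 3: a morphism of ladders.} Put $P_{k+1}=R_{k+1}\sqcup_{Z_{k+1}}Y_{k+1}$ and $B'_k=CP_{k+1}/Y_{k+1}$. Let $\delta':B'_k\to\Sigma Y_{k+1}$ be the connecting morphism. The cofibration $i:B_k=P_{k+1}/Y_{k+1}\to B'_k$ satisfies $\delta'i=\Sigma f_{k+1}\circ\delta$. By \eqref{des} we get $\tau_k\delta'i=f_kj_k$ in $\Ho\M$.

Lemma \ref{hep} now gives a trivial cofibration $w_k:Y_k\to Z'_k$ and a morphism $j'_k:B'_k\to Z'_k$ with $j'_ki=w_kf_kj_k$ in $\M$. Put
\[R'_{k+1}=CP_{k+1}\sqcup_{Y_{k+1}}Z'_{k+1}.\]
This object is acyclic, and $R'_{k+1}/Z'_{k+1}=B'_k$. So $(Z',R',j')$ is a ladder. The morphisms $g_k=w_kf_k$ and $R_{k+1}\to P_{k+1}\to R'_{k+1}$ form a morphism to it from the ladder of Step 1.

\smallskip\noindent\emph{Step 4: conclusion.} By the naturality of $\varepsilon$,
\[g_0\circ\varepsilon\circ\Phi(u)=\varepsilon'\circ\Phi(gu).\]
Each $g_ku_k$ vanishes in $\Ho\M$, because $A_k$ is a summand of $Z_k$. So $\Phi(gu)=0$ by Lemma \ref{tot} iii). By Step 1 we get $g_0=0$, and therefore $f_0=0$.
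\end{proof}

\begin{proof}[\textbf{Proof of \ref{criterion}}]
(C) $\Rightarrow$ (C$'$). The map $\Map(\Phi(A),Y)\to\prod_n\Map(S^n\wedge A_n,Y)$ is a map of $H$-groups. On $\pi_i$ it is \eqref{res} for the sequence $\Sigma^iA$, so it is an equivalence.

\smallskip
(C$'$) $\Rightarrow$ (C). The functor $\Sigma$ preserves the coproducts that exist in $L\M$. So (H1) holds with $Y'=\coprod_{n\geq1}\Sigma^{n-1}A_n$. For (H2), let $e:\coprod_n S^n\wedge A_n\to\Phi(A)$ be the morphism with components $\iota_n$, and let $f:\Phi(A)\to Y'$ be its cofibre. Then $f\iota_n=0$ for all $n$. Also $g\circ\Sigma e=0$, so $g$ factors through $\Sigma f$. Now apply Propositions \ref{surj} and \ref{inj}.

\smallskip
We have just seen that (C$'$) implies (H1), and hence (F). Conversely, assume (F) and that $\Sigma$ is fully faithful. Then (H1) holds, so \eqref{res} is surjective for all $A$ and $Y$. It remains to prove (H2).

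Write $\Phi=\Phi(A)$, and complete $g$ to a triangle
\[\Sigma\Phi\stackrel{g}{\longrightarrow}Y\longrightarrow T\stackrel{p}{\longrightarrow}\Sigma^2\Phi .\]
Since $g\circ\Sigma\iota_n=0$, each $\Sigma^2\iota_n$ lifts along $p$. By surjectivity of \eqref{res} for the sequence $\Sigma^2A$, there is $t:\Sigma^2\Phi\to T$ with $pt\circ\Sigma^2\iota_n=\Sigma^2\iota_n$ for all $n$. Write $pt=\Sigma^2e$ with $e:\Phi\to\Phi$. Then $e\iota_n=\iota_n$. Moreover $g\circ\Sigma e=0$, because $\Sigma g\circ p=0$. Hence the cofibre $f:\Phi\to Y'$ of $e$ satisfies $f\iota_n=0$, and $g$ factors through $\Sigma f$.
\end{proof}

\section{Relationship with geometric realizations}

In this section $\D$ is additive, so that $\M=\simp\D$.

\begin{num}\label{DK}
The functor $\Gamma$ is now the Dold--Kan functor. It induces an equivalence between positive complexes of $\D$ modulo homotopy and $\M$ modulo simplicial homotopy, compatible with cones and shifts \cite{DP}. No splitting of idempotents is needed for this. Indeed, each $X$ is homotopy equivalent to $\Gamma$ of its unnormalized complex, as may be checked in the idempotent completion of $\D$.
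\end{num}

\begin{num}
We compare $X\in\M$ with the diagram of its terms by means of Illusie's d\'ecalage, which is also the tool used in \cite{R4}. Let $\mathrm{Dec}_pX$ be the simplicial object $[q]\mapsto X([p]+[q])$. There are morphisms
\[cX_p\longleftarrow \mathrm{Dec}_pX\longrightarrow X ,\]
natural in $[p]$ and $X$. The first has an extra degeneracy, so it is an equivalence. Thus we have a cocone in $L\M$ from the diagram $p\mapsto cX_p$ to $X$. Equivalently, we have a cocone in $L\D$ from the diagram $X$ to $\s X$.
\end{num}

\begin{thm}\label{realization}
For an additive simplicial descent category, {\rm(C)} is equivalent to each of the following conditions.
\begin{itemize}\itemsep0pt
\item[{\rm(R)}] For every $X\in\simp\D$, the above cocone exhibits $\s X$ as the colimit of $X$ in $L\D$.
\item[{\rm(R$'$)}] Every $X\in\simp\D$ has a colimit in $L\D$.
\end{itemize}
In particular {\rm(R)} holds if $\D$ is stable.
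\end{thm}

\begin{proof}
Call $X$ \emph{good} if $\Map(X,Y)\to\lim_{p\in\Delta}\Map(cX_p,Y)$ is an equivalence for all $Y$ in $L\M$. Constant objects are good, since $\Delta$ is weakly contractible. Both sides invert simplicial homotopy equivalences in $X$. Both send the sequence $X'\to X\to X/X'$ of a cofibration to a fibre sequence. So the mapping cone of a morphism between good objects is good.

For a positive complex $N$, let $N^n$ be the subcomplex of terms of degree $\le n$. It is the mapping cone of $N_n\sh{n-1}\to N^{n-1}$. By induction, $\Gamma N^n$ is good.

\smallskip
(R) $\Rightarrow$ (R$'$) is trivial.

\smallskip
(R$'$) $\Rightarrow$ (C$'$). For a sequence $A$ in $\D$ we have $\Map(cX(A)_p,Y)=\prod_n\Map(c(S^n\wedge cA_n)_p,Y)$. Each $S^n\wedge cA_n$ is good. Taking the limit over $p$, we see that a colimit of $X(A)$ is a coproduct of the objects $A_n[n]$.

\smallskip
(C) $\Rightarrow$ (R). By (\ref{DK}) it suffices to show that each $\Gamma N$ is good. In each simplicial degree the sequence $\Gamma N^n$ is eventually equal to $\Gamma N$. So it is enough to prove that
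\begin{equation}\label{lim}
\Map(\Gamma N,Y)\simeq\lim_n\Map(\Gamma N^n,Y).
\end{equation}
Let $F_n$ be the mapping cocone of $N\to N/N^n$, and let $G_n=(N/N^n)\sh{-1}$. The complex $G_n$ is concentrated in degrees $\ge n$. Naturally in $n$, there are a homotopy equivalence $N^n\to F_n$ and a degreewise split exact sequence $G_n\to F_n\to N$. Hence \eqref{lim} follows if $\lim_n\Map(\Gamma G_n,Y)$ is contractible.

The sum $W=\bigoplus_nG_n$ is finite in each degree. By the Eilenberg--Zilber--Cartier theorem \cite[2.9]{DP}, $\Gamma W$ is homotopy equivalent to $\Phi(V)$ with $V_n=\Gamma(G_n\sh{-n})$, compatibly with the summands. By (C),
\[[\Sigma^i\Gamma W,Y]=\prod_n\pi_i\Map(\Gamma G_n,Y).\]
Let $q:W\to W$ be the sum of the projections $G_n\to G_{n+1}$. It is nilpotent in each degree, so $1-q$ is an automorphism of the complex $W$. Therefore $\lim$ and $\lim^1$ of the towers $\pi_i\Map(\Gamma G_n,Y)$ vanish for all $i\ge0$, and the limit is contractible.

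\smallskip
Finally, (F) is trivially true when $\D$ is stable.
\end{proof}

\section{Relationship with triangulated categories}

We first construct descent categories with a prescribed homotopy theory.

\begin{prop}\label{top}
Let $\mc X$ be a stable $\infty$-category whose homotopy category has countable coproducts. Then $\mc X\simeq L\D$ for a stable simplicial descent category $\D$.
\end{prop}

\begin{proof}
Coproducts in the homotopy category are coproducts in $\mc X$, as one sees on homotopy groups of mapping spaces. So $\mc X$ has all countable colimits \cite[4.4.3.2]{HTT}.

Let $\mc P$ be the closure of the representable objects under countable colimits in the $\infty$-category of presheaves of spaces on $\mc X$. The Yoneda embedding $h:\mc X\to\mc P$ has a left adjoint $\ell$. Indeed, the presheaves $F$ for which $\Map(F,h-)$ is corepresentable are closed under countable colimits.

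Present $\mc X$ by a simplicial category. The projective model category of simplicial presheaves on it presents presheaves on $\mc X$ \cite[5.1.1.1]{HTT}. Let $\D$ be the full subcategory of simplicial presheaves that lie in $\mc P$. It is closed under weak equivalences, so it inherits the three-arrow homotopy calculus of fractions \cite[\S\S6, 8]{DK}. Hence its localization at the weak equivalences is $\mc P$. Let $\E$ be the saturated class of morphisms inverted by $\ell$. Since $h$ is fully faithful, $L\D\simeq\mc X$.

The final presheaf is represented by the zero object, so it lies in $\D$. Finite coproducts and diagonals of simplicial presheaves compute coproducts and geometric realizations. So $\D$ is closed under them, and $\ell$ carries them to the corresponding colimits of $\mc X$.

Take for $\s$ the diagonal, with $\lambda$ and $\mu$ the identities. The axioms on coproducts and degreewise equivalences follow from the previous paragraph. Symmetry holds because reversal is an automorphism of $\Delta$, and so does not change colimits. Finally, $\s Cf$ is the homotopy pushout of $\s f:\s X\to\s Y$ along $\s X\to1$. Thus $\ell\s Cf$ is the cofibre of $\ell\s f$. This gives the acyclicity axiom, and identifies the shift and the triangles of $\Ho\D$ with those of $\mc X$.
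\end{proof}

\begin{prop}\label{alg}
Let $\mc T$ be an algebraic triangulated category with countable coproducts. Then $\mc T\simeq\Ho\D$ for an additive stable simplicial descent category $\D$.
\end{prop}

\begin{proof}
Write $\mc T=H^0\mc A$ with $\mc A$ pretriangulated. The Yoneda functor $h$ from $\mc T$ to the derived category of $\mc A$ is exact and fully faithful \cite{K}. Let $\mc P$ be the smallest strictly full triangulated subcategory that contains its image and is closed under countable coproducts.

Consider the objects $F$ having a morphism $F\to hT$ that induces bijections $\mathrm{Hom}(T,-)\to\mathrm{Hom}(F,h-)$. They are closed under shifts, and under countable coproducts because $\mc T$ has these. They are closed under cones by TR3 and the five lemma. So $h:\mc T\to\mc P$ has a left adjoint $\ell$. It is exact, preserves countable coproducts, and exhibits $\mc T$ as a localization of $\mc P$.

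Let $\D$ be the additive category of dg $\mc A$-modules lying in $\mc P$, with closed morphisms of degree $0$. Let $\E$ be the class of morphisms inverted by $\ell$. Since $\D$ is closed under quasi-isomorphisms, $\Ho\D\simeq\mc T$.

Define $\s X$ as the direct sum total complex of the unnormalized complex of $X$, and define $\mu$ and $\lambda$ as for chain complexes \cite[\S5.1]{R1}. The module $\s X$ has an exhaustive increasing filtration $(F_n)_{n\geq0}$ with quotients $X_n[n]$. So there is a triangle
\[\textstyle\bigoplus_nF_n\longrightarrow\bigoplus_nF_n\longrightarrow\s X .\]
It follows that $\s X\in\mc P$, and that $\s$ sends degreewise equivalences to equivalences.

The remaining axioms come from three facts proved in loc.\ cit.: $\lambda$ and $\mu$ are compatible homotopy equivalences, $\s Cf$ is homotopy equivalent to the usual cone of $\s f$, and $\s$ is invariant under reversal up to isomorphism. These are given by universal formulas in the simplicial operators, so they hold for dg modules. The second fact also identifies the shift and the triangles with those of $\mc T$.
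\end{proof}

Putting the pieces together, we obtain the classification.

\begin{thm}\label{main}\mbox{}
\begin{itemize}\itemsep0pt
\item[i)] An $\infty$-category is equivalent to $L\D$ for a stable simplicial descent category $\D$ if and only if it is stable and has countable colimits.
\item[ii)] A triangulated category is equivalent to $\Ho\D$ for a stable simplicial descent category $\D$ if and only if it is topological and has countable coproducts.
\item[iii)] A triangulated category is equivalent to $\Ho\D$ for an additive stable simplicial descent category $\D$ if and only if it is algebraic and has countable coproducts.
\item[iv)] A functor of simplicial descent categories $\psi:\D\to\D'$, with $\D$ and $\D'$ stable, induces a functor $\Ho\D\to\Ho\D'$ that preserves countable coproducts.
\end{itemize}
\end{thm}

\begin{proof}
The ``if'' parts are Propositions \ref{top} and \ref{alg}.

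Let $\D$ be stable. Then $L\M$ is pointed and has finite colimits. The functor $\Sigma$ is essentially surjective and is bijective on homotopy groups of mapping spaces. So $L\M$ is stable \cite[1.4.2.27]{HA}. Condition (F) holds, and every sequence of objects has the form $(A_n[n])$. By Theorem \ref{criterion} all countable coproducts exist. This proves i) and ii).

Suppose $\D$ is also additive. By (\ref{DK}), $\Ho\M$ is the localization of the homotopy category $K_{\ge0}(\D)$ of positive complexes at the morphisms whose cone has acyclic image under $\Gamma$. Let $K_+(\D)=\bigcup_mK_{\ge-m}(\D)$. Let $\mc N$ be its triangulated subcategory of complexes $N$ with $\Gamma(N\sh m)$ acyclic for large $m$. Localization commutes with filtered unions, so
\[K_+(\D)/\mc N\;\simeq\;\mathrm{colim}\,\big(\Ho\M\stackrel{\Sigma}{\to}\Ho\M\stackrel{\Sigma}{\to}\cdots\big)\;\simeq\;\Ho\M .\]
These equivalences respect triangles, which are given by mapping cones on both sides. A Verdier quotient of an algebraic triangulated category is algebraic \cite{Dr,K}. This proves iii).

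For iv), recall that $\psi$ preserves equivalences, preserves finite coproducts up to equivalence, and commutes with the simple functors up to a zigzag of natural equivalences \cite[\S2.5]{R1}. In particular $\psi(1)\simeq\psi(0)$ is acyclic. The simplicial object with terms $\psi(1)\sqcup\coprod_{[p]\twoheadrightarrow[n]}\psi(A_n)$ maps by degreewise equivalences to both $\psi X(A)$ and $X(\psi A)$. Hence $\psi\,\s X(A)\cong\s'X(\psi A)$, naturally in the sequence $A$. By naturality this isomorphism respects the inclusions of the summands, and we conclude by (C).
\end{proof}

\begin{cor}
The homotopy category of a stable simplicial descent category is idempotent complete and has trivial Grothendieck group. It is never equivalent to the bounded, or the bounded-below, derived category of a nonzero abelian category.
\end{cor}

\begin{proof}
Idempotents split by \cite[3.2]{BN}. The Grothendieck group vanishes because $A\oplus\coprod_{\mathbb N}A\cong\coprod_{\mathbb N}A$. For $A\neq0$ in an abelian category, a coproduct of all the $A[n]$, $n\in\mathbb Z$, would have nonzero homology in every degree.
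\end{proof}

It is noted in \cite[\S5.2]{R1} that the usual simple functor does not preserve bounded-below complexes. By the corollary, no other model or simple functor can repair this. In the other direction, the word ``countable'' in Theorem \ref{main} is optimal, as the derived category of vector spaces of countable dimension shows.

\begin{obs}
The final object, which is not required in \cite{R3}, is needed here. Let $\D$ be the category of Proposition \ref{top} for some $\mc X\neq0$. Consider the sequences in $\D$ almost all of whose terms are the empty presheaf. They are closed under finite coproducts and diagonals, so they satisfy the axioms of \cite{R3}. Their localization is the stable $\infty$-category of finitely supported sequences in $\mc X$, which lacks countable coproducts.
\end{obs}

\section{An additive example without geometric realizations}

\begin{defi}
Let $k=\mathbb F_2$. Consider the $k$-linear category with objects $y$ and $v^m_i$, for $m\ge1$ and $0\le i\le m$, generated by arrows
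\[v^m_m\longrightarrow v^m_{m-1}\longrightarrow\cdots\longrightarrow v^m_0\longrightarrow y\]
subject to the relations that any two consecutive arrows compose to zero. Write $x_m=v^m_m$. Let $\mc A$ be the category of finite direct sums of these objects.

For $z\in\{y,x_1,x_2,\dots\}$, let $\rho_z$ be the additive functor from $\mc A$ to vector spaces which sends $z$ to $k$, and which sends the other objects and all generating arrows to zero. Put $\rho=\bigoplus_z\rho_z$.

Let $\D$ be the category of positive chain complexes in $\mc A$, with the usual $\s$, $\mu$ and $\lambda$. Let $\E$ be the class of morphisms $f$ such that $\rho f$ is a quasi-isomorphism.
\end{defi}

\begin{thm}\label{example}
$\D$ is an additive simplicial descent category whose shift is fully faithful. The objects $x_m[m]$, $m\ge1$, have no coproduct in $\Ho\D$. Consequently some simplicial object of $\D$ has no colimit in $L\D$.
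\end{thm}

\begin{proof}
The functor $\rho$ is additive and commutes with $\s$, $\mu$ and $\lambda$. So $\D$ is an additive simplicial descent category by the transfer lemma \cite[\S2.5]{R1}. Its shift is the usual one up to homotopy. Mapping cones show that $\E$ admits a calculus of left fractions in $K_{\ge0}(\mc A)$, and likewise in $K_{\ge1}(\mc A)$.

\smallskip\noindent\emph{Step 1: the shift is fully faithful.} We must see that $K_{\ge1}(\mc A)\subset K_{\ge0}(\mc A)$ remains fully faithful after localization. By the calculus of fractions it suffices to prove the following: if $Y\to Y'$ is in $\E$ and $Y_0=0$, then there is $Y'\to Y''$ in $\E$ with $Y''_0=0$.

Write $Y'_i=F_i\oplus V_i$, where $F_i$ collects the summands $y$ and $x_m$. The component $F_1\to F_0$ of the differential is the scalar matrix $\rho(d)$. It is surjective because $H_0(\rho Y')=0$. Choose a direct summand $F$ of $F_1$ that it maps isomorphically onto $F_0$. Then $F\to Y'_0$ is a degreewise split subcomplex of $Y'$ with acyclic image under $\rho$. Take for $Y''$ the quotient.

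\smallskip\noindent\emph{Step 2: the morphisms $\alpha_m$.} Let $T_m$ be the complex with $v^m_i$ in degree $i$. The projection $T_m\to x_m[m]$ is in $\E$, and the arrow $v^m_0\to y$ gives a chain map $T_m\to y$. Together they define a morphism $\alpha_m:x_m[m]\to y$ of $\Ho\D$. Such classes are familiar from dg quotients \cite{Dr}.

To detect $\alpha_m$, define an additive functor $\Psi_m$ from $\mc A$ to positive complexes of vector spaces as follows.
\begin{itemize}\itemsep0pt
\item $\Psi_m(x_m)=k\sh0$ and $\Psi_m(y)=k\sh m$.
\item For $i<m$, $\Psi_m(v^m_i)$ is the disk on $k$ in degrees $m-i$ and $m-i-1$.
\item All other generating objects go to zero.
\item Each arrow of the $m$-th chain acts as the identity in the one degree where its source and target are both nonzero.
\end{itemize}
Extend $\Psi_m$ to $\D$ by taking total complexes. For $N\in\D$, the first-quadrant spectral sequence of the double complex has first page $\rho_{x_m}N$ in row $0$ and $\rho_yN$ in row $m$. So $\Psi_m$ sends $\E$ to quasi-isomorphisms, and $H_*\Psi_m$ is defined on $\Ho\D$.

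The sum of the $m+1$ basis vectors of degree $m$ in $\Psi_m(T_m)$ is a cycle. It maps to the generator of $\Psi_m(y)$. Hence $H_*\Psi_m(\alpha_m)\ne0$.

\smallskip\noindent\emph{Step 3: if $g:X\to y$ is a morphism of $\Ho\D$ with $H_0\rho_y(g)=0$, then $H_*\Psi_m(g)=0$ for almost all $m$.} Write $g=w^{-1}f$, with chain maps $f:X\to Y'$ and $w:y\to Y'$, and $w\in\E$. Choose $\pi:Y'_0\to y$ in $\mc A$ such that $\rho_y(\pi)$ is the composite
\[\rho_yY'_0\longrightarrow H_0(\rho_yY')\stackrel{w^{-1}}{\longrightarrow}k .\]
Then $\rho_y$ kills the three morphisms $\pi d:Y'_1\to y$, $\pi f_0:X_0\to y$ and $\pi w_0-1:y\to y$.

A morphism of $\mc A$ with target $y$ that is killed by $\rho_y$ is nonzero only on finitely many summands, all of the form $v_0^{n}$. So it is killed by $\Psi_m$ for almost all $m$. When $\Psi_m$ kills all three morphisms, $\Psi_m(\pi)$ defines a chain map $\Psi_m(Y')\to\Psi_m(y)$. This map is left inverse to $\Psi_m(w)$, and its composite with $\Psi_m(f)$ is zero. The claim follows.

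\smallskip\noindent\emph{Step 4: conclusion.} Suppose that $\iota_m:x_m[m]\to X$ is a coproduct. For each set $I$ of positive integers there is $g_I:X\to y$ such that $g_I\iota_m$ is $\alpha_m$ for $m\in I$ and $0$ otherwise. There are only finitely many linear forms on $H_0(\rho_yX)$. So we can find sets $I$ and $J$, with infinite symmetric difference, such that $H_0\rho_y(g_I-g_J)=0$. By Step 2, $H_*\Psi_m(g_I-g_J)\neq0$ for every $m$ in the symmetric difference. This contradicts Step 3.

The last assertion of the theorem follows from Theorem \ref{realization}.
\end{proof}

\begin{thebibliography}{HTT}\itemsep0pt
\bibitem[B]{B} K. S. Brown, \emph{Abstract homotopy theory and generalized sheaf cohomology}, Trans. Amer. Math. Soc. 186 (1973), 419--458.
\bibitem[BN]{BN} M. B\"okstedt, A. Neeman, \emph{Homotopy limits in triangulated categories}, Compositio Math. 86 (1993), 209--234.
\bibitem[Ci]{Ci} D.-C. Cisinski, \emph{Higher categories and homotopical algebra}, Cambridge Univ. Press, 2019.
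\bibitem[DK]{DK} W. G. Dwyer, D. M. Kan, \emph{Calculating simplicial localizations}, J. Pure Appl. Algebra 18 (1980), 17--35.
\bibitem[DP]{DP} A. Dold, D. Puppe, \emph{Homologie nicht-additiver Funktoren. Anwendungen}, Ann. Inst. Fourier 11 (1961), 201--312.
\bibitem[Dr]{Dr} V. Drinfeld, \emph{DG quotients of DG categories}, J. Algebra 272 (2004), 643--691.
\bibitem[GN]{GN} F. Guill\'en, V. Navarro Aznar, \emph{Un crit\`ere d'extension des foncteurs d\'efinis sur les sch\'emas lisses}, Publ. Math. IH\'ES 95 (2002), 1--91.
\bibitem[HA]{HA} J. Lurie, \emph{Higher algebra}, 2017.
\bibitem[HTT]{HTT} J. Lurie, \emph{Higher topos theory}, Princeton Univ. Press, 2009.
\bibitem[K]{K} B. Keller, \emph{On differential graded categories}, Proc. ICM 2006, vol. II, 151--190.
\bibitem[R1]{R1} B. Rodr\'iguez Gonz\'alez, \emph{Simplicial descent categories}, thesis, Univ. of Seville, 2007; arXiv:0804.2154.
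\bibitem[R2]{R2} B. Rodr\'iguez Gonz\'alez, \emph{Triangulated structures induced by simplicial descent categories}, arXiv:0808.3681.
\bibitem[R3]{R3} B. Rodr\'iguez Gonz\'alez, \emph{Simplicial descent categories}, J. Pure Appl. Algebra 216 (2012), 775--788; arXiv:0808.3684.
\bibitem[R4]{R4} B. Rodr\'iguez Gonz\'alez, \emph{Realizable homotopy colimits}, Theory Appl. Categ. 29 (2014), 609--634.
\bibitem[SAG]{SAG} J. Lurie, \emph{Spectral algebraic geometry}, 2018.
\bibitem[Sch]{Sch} S. Schwede, \emph{Topological triangulated categories}, arXiv:1201.0899.
\bibitem[Sz]{Sz} K. Szumi{\l}o, \emph{Two models for the homotopy theory of cocomplete homotopy theories}, arXiv:1411.0303.
\bibitem[V]{V} V. Voevodsky, \emph{Simplicial radditive functors}, J. K-Theory 5 (2010), 201--244.
\end{thebibliography}

\end{document}
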